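\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{indentfirst}

\title{A short proof of local contraction\\ for random walks on $\mathrm{Homeo}(S^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Malicet: if independent, identically distributed homeomorphisms of the circle have no common invariant probability measure, then every point almost surely has a neighbourhood which their compositions contract at a fixed exponential rate. No regularity, moment or minimality assumption is made. The Hahn--Banach theorem provides a test function whose sums grow linearly along a trajectory with prescribed starting point, but are centred along a trajectory with prescribed endpoint. By the Azuma--Hoeffding inequality, two such trajectories stay close only with exponentially small probability. Integrating over the endpoint gives the theorem.
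\end{abstract}

\section{Introduction}

This note concerns compositions $f_{n-1}\circ\cdots\circ f_0$ of independent random homeomorphisms of the circle with a common law $\nu$. If all the maps preserve one probability measure, nearby trajectories need not approach each other, as rotations show. Malicet \cite{Malicet} proved that this is the only obstruction: otherwise small arcs are contracted, and exponentially fast. Our purpose is to prove this theorem by an elementary argument.

For projective maps, the result goes back to Furstenberg \cite{Furstenberg}. Beyond that case, earlier work falls into two groups.

\medskip
--\underline{Smooth case}: For diffeomorphisms satisfying a moment condition, the absence of an invariant measure forces a negative Lyapunov exponent, from which contraction follows. This is the \emph{invariance principle}, developed by Ledrappier \cite{Ledrappier}, Baxendale \cite{Baxendale}, Crauel \cite{Crauel} and Avila--Viana \cite{Avila}.

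\medskip
--\underline{Continuous case}: For homeomorphisms, contraction was first obtained without a rate and under minimality or symmetry assumptions, by Antonov \cite{Antonov}, Kleptsyn--Nalskii \cite{Kleptsyn} and Deroin--Kleptsyn--Navas \cite{DKN}. We know of two proofs of the general theorem.
\begin{itemize}
\item Malicet's proof bounds the rate of contraction from below by the entropy of a stationary measure. It uses ergodic decomposition, a separate treatment of atoms, differentiation of measures with a maximal inequality, and Birkhoff's theorem. A further argument passes from typical points to all points. Ledrappier's survey \cite[\S 2.3]{Survey} has a condensed account of the entropy part.
\item Choi's proof \cite{Choi} first constructs Schottky pairs in the semigroup generated by the support of $\nu$, and then adapts Gou\"ezel's pivoting technique \cite{Gouezel} to them.
\end{itemize}
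Both methods give further results which we do not reprove, notably an invariance principle for non-independent compositions in \cite{Malicet}, and global estimates stable under perturbation in \cite{Choi}.

\medskip
The proof below needs no stationary measure, no entropy, no ergodic theorem and no structure theory of actions on the circle. The expected length of a random arc is the integral, over $z$, of the probability that it contains $z$. Now if the $n$-th image of an arc around $x$ contains $z$, and the previous images are short, then the trajectory \emph{starting} at $x$ stays close to the trajectory \emph{ending} at $z$. At each time, the position of the first trajectory depends only on the past maps, and that of the second only on the future maps. We tell the two apart with a single test function.

Several ingredients have precedents. Playing dependence on the past against dependence on the future is the theme of the invariance principle \cite{Ledrappier, Avila}. Lemma \ref{drift} is a variant of the classical Hahn--Banach criterion for invariant means \cite{Dixmier}. Estimating lengths through covering probabilities is a known device for monotone maps, see for instance \cite{Diaz}. Our closing induction is of the same kind as the one in \cite[\S 3.5]{Malicet}. What we have not found in the literature is Theorem \ref{shadow} and its proof by two martingales running in opposite directions. The nearest statement we know is the exponential decay of atoms due to Gorodetski and Kleptsyn \cite{GK}, which concerns a trajectory hitting a point exactly.

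\section{Statements of the results}

\subsection{The main theorem}

For a compact metric space $(X,d)$, we give $\mathrm{Homeo}(X)$ the topology of uniform convergence. It is a separable metrizable topological group acting continuously on $X$. We use the notation of \cite{Malicet}.

\begin{Def}
Let $\nu$ be a Borel probability measure on a sub-semigroup $G$ of $\mathrm{Homeo}(X)$, and let $(\Omega,\Prob)=(G^\N,\nu^\N)$. For $\omega=(f_k)_{k\geq 0}$ in $\Omega$, put
$$f_\omega^0=\mathrm{Id},\qquad f_\omega^n=f_{n-1}\circ\cdots\circ f_0.$$
The \emph{random walk} $\omega\mapsto(f_\omega^n)_{n\geq 0}$ is \emph{non-degenerate} on $G$ if no proper closed sub-semigroup of $G$ contains the support of $\nu$.
\end{Def}

We identify $S^1$ with $\R/\Z$, and write $|A|$ for the Lebesgue measure of $A\subset S^1$.

\begin{thm}[Malicet]\label{main}
Consider a non-degenerate random walk on a sub-semigroup $G$ of $\mathrm{Homeo}(S^1)$, and suppose that no probability measure on $S^1$ is invariant under all elements of $G$. Then there is $q<1$, depending only on the walk, with the following property. For every $x\in S^1$ and $\Prob$-almost every $\omega$, some open arc $I$ containing $x$ satisfies
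$$\forall n\geq 0,\qquad \mathrm{diam}(f_\omega^n(I))\leq q^n.$$
\end{thm}

\subsection{An estimate on compact metric spaces}

The key estimate does not involve the circle. Given $\delta>0$, consider the dynamical balls
$$B_n(\omega,x)=\{y\in X \mid d(f_\omega^k(x),f_\omega^k(y))\leq\delta \text{ for } 0\leq k<n\}.$$
Note that no condition is imposed at time $n$.

\begin{thm}\label{shadow}
Let $X$ be a compact metric space. Consider a non-degenerate random walk on a sub-semigroup $G$ of $\mathrm{Homeo}(X)$, and suppose that no probability measure on $X$ is invariant under all elements of $G$. Then there are $\delta\in(0,1)$, $c>0$ and $n_0$ such that, for all $x,z\in X$ and all $n\geq n_0$,
$$\Prob\big(z\in f_\omega^n(B_n(\omega,x))\big)\leq 2e^{-cn}.$$
\end{thm}

The condition $z\in f_\omega^n(B_n(\omega,x))$ is closed in $(f_0,\ldots,f_{n-1},z)$, so it is jointly measurable in $(\omega,z)$.

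\subsection{Scheme of the paper}

Theorem \ref{shadow} is proved in Section \ref{sec-traj}, and Theorem \ref{main} is deduced from it in Section \ref{sec-proof}. Apart from basic integration theory, we use only the Hahn--Banach and Riesz theorems and the following form of the Azuma--Hoeffding inequality \cite{Azuma, Hoeffding}. If $\xi_1,\ldots,\xi_n$ are adapted to a filtration $\mathcal{F}_0\subset\cdots\subset\mathcal{F}_n$, with $|\xi_i|\leq b$ and $\E[\xi_i\mid\mathcal{F}_{i-1}]\leq 0$, then
\begin{equation}\label{azuma}
\Prob(\xi_1+\cdots+\xi_n\geq n)\leq e^{-n/(2b^2)}.
\end{equation}
(By convexity, $\E[e^{t\xi_i}\mid\mathcal{F}_{i-1}]\leq\cosh(tb)\leq e^{t^2b^2/2}$ for $t>0$. Take $t=b^{-2}$ and apply Markov's inequality.)

\section{Forward and backward trajectories}\label{sec-traj}

Throughout this section, $X$, $G$ and $\nu$ satisfy the hypotheses of Theorem \ref{shadow}.

\subsection{A test function with positive drift}

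By a \emph{test function} we mean a finite sum $\varphi(f,x)=\sum_j a_j(f)u_j(x)$, where the $a_j:G\to\R$ are bounded and continuous and the $u_j:X\to\R$ are continuous. Its \emph{drift} is
$$D\varphi(x)=\int_G\big[\varphi(f,f(x))-\varphi(f,x)\big]\,d\nu(f).$$
The function $D\varphi$ is continuous, by dominated convergence.

\begin{lem}\label{drift}
Some test function $\varphi$ satisfies $D\varphi\geq 4$ on $X$.
\end{lem}

\begin{proof}
By compactness and scaling, it suffices to find $\varphi$ with $D\varphi>0$ everywhere. Suppose there is none. Then the linear subspace of $C(X,\R)$ formed by the drifts misses the open convex cone of strictly positive functions. By the Hahn--Banach theorem, some continuous linear form vanishes on the subspace and is positive on the cone. By the Riesz theorem, we thus have a probability measure $m$ on $X$ with $\int D\varphi\,dm=0$ for every test function $\varphi$.

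Given $u\in C(X,\R)$, put $a(f)=\int_X(u\circ f-u)\,dm$ and $\varphi(f,x)=a(f)u(x)$. The function $a$ is bounded and continuous, and Fubini's theorem gives
$$0=\int_X D\varphi\,dm=\int_G a(f)^2\,d\nu(f).$$
So $a$ vanishes on the support of $\nu$. Since $u$ is arbitrary, every element of this support preserves $m$. The elements of $G$ preserving $m$ form a closed sub-semigroup, which is therefore all of $G$. This contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{shadow}}

Fix $\varphi$ as in Lemma \ref{drift}, and put
$$M=\sup|\varphi|,\qquad \bar\varphi(y)=\int_G\varphi(f,y)\,d\nu(f),\qquad \psi(f,y)=\varphi(f,y)-\bar\varphi(y).$$
Then $|\psi|\leq 2M$, and $\int\psi(f,y)\,d\nu(f)=0$ for every $y$. Since $\psi$ is again a test function, we can choose $\delta\in(0,1)$ so that, for all $f\in G$,
\begin{equation}\label{equi}
d(y,y')\leq\delta\quad\Longrightarrow\quad|\psi(f,y)-\psi(f,y')|\leq 1.
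\end{equation}
Let $b=2M+4$ and $c=1/(2b^2)$. Fix $x,z\in X$ and $n\geq 6M$. Define the trajectory starting at $x$ and the trajectory ending at $z$ by
$$x_0=x,\quad x_{k+1}=f_k(x_k),\qquad\qquad z_n=z,\quad z_k=f_k^{-1}(z_{k+1})\qquad(0\leq k<n).$$
We compare the two sums
$$S=\sum_{k=0}^{n-1}\psi(f_k,x_{k+1}),\qquad S'=\sum_{k=0}^{n-1}\psi(f_k,z_{k+1}).$$

\medskip
\emph{The sum $S$ is large.} Let $U_k=\varphi(f_k,x_{k+1})-\bar\varphi(x_k)$, so that $|U_k|\leq 2M$. The point $x_k$ depends only on $f_0,\ldots,f_{k-1}$, hence
$$\E[U_k\mid f_0,\ldots,f_{k-1}]=D\varphi(x_k)\geq 4.$$
Applying \eqref{azuma} to the variables $4-U_k$ gives $\Prob(\sum_k U_k\leq 3n)\leq e^{-cn}$. Since $S=\sum_kU_k+\bar\varphi(x_0)-\bar\varphi(x_n)$, we obtain
\begin{equation}\label{forward}
\Prob(S\leq 3n-2M)\leq e^{-cn}.
\end{equation}

\medskip
\emph{The sum $S'$ is small.} Let $V_k=\psi(f_k,z_{k+1})$. The point $z_{k+1}$ depends only on $f_{k+1},\ldots,f_{n-1}$. Hence $V_k$ is a function of $f_k,\ldots,f_{n-1}$, and
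$$\E[V_k\mid f_{k+1},\ldots,f_{n-1}]=\int_G\psi(f,z_{k+1})\,d\nu(f)=0.$$
Applying \eqref{azuma} to $V_{n-1},\ldots,V_0$, in this order, gives
\begin{equation}\label{backward}
\Prob(S'\geq n)\leq e^{-cn}.
\end{equation}

\medskip
\emph{Conclusion.} Suppose that $z\in f_\omega^n(B_n(\omega,x))$. This means that $d(x_k,z_k)\leq\delta$ for $0\leq k<n$. By \eqref{equi}, the first $n-1$ terms of $S$ and $S'$ differ by at most $1$ each, and the last terms differ by at most $4M$. As $n\geq 6M$,
$$S-S'\leq n+4M\leq 2n-2M.$$
So $S\leq 3n-2M$ or $S'\geq n$. By \eqref{forward} and \eqref{backward}, this has probability at most $2e^{-cn}$. \qed

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$, $c$ and $n_0$ from Theorem \ref{shadow} with $X=S^1$, and fix any $q\in(e^{-c},1)$. Let $x\in S^1$, and write $B_n=B_n(\omega,x)$. By Fubini's theorem, for $n\geq n_0$,
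$$\E\,|f_\omega^n(B_n)|=\int_{S^1}\Prob\big(z\in f_\omega^n(B_n)\big)\,dz\leq 2e^{-cn}.$$
The series $\sum_n q^{-n}|f_\omega^n(B_n)|$ therefore has finite expectation, and its terms tend to $0$ almost surely. So for almost every $\omega$ there is $N\geq 1$ such that
\begin{equation}\label{tail}
\forall n\geq N,\qquad |f_\omega^n(B_n)|\leq\delta q^n.
\end{equation}
Fix such an $\omega$. By continuity of $f_\omega^0,\ldots,f_\omega^{N-1}$, there is an open arc $I$ containing $x$ such that
\begin{equation}\label{goal}
|f_\omega^n(I)|\leq\delta q^n
\end{equation}
for all $n<N$. We show by induction that \eqref{goal} holds for every $n$.

Let $n\geq N$, and assume \eqref{goal} at all times $k<n$. For these $k$, the set $f_\omega^k(I)$ is an arc of length at most $\delta$ containing $f_\omega^k(x)$. Hence $I\subset B_n$, and \eqref{tail} gives \eqref{goal} at time $n$.

The diameter of an arc is at most its length, so $\mathrm{diam}(f_\omega^n(I))\leq\delta q^n\leq q^n$ for all $n\geq 0$.
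\end{proof}

\end{document}
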